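\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\low}{\mathrm{low}}
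\newcommand{\high}{\mathrm{high}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Weak coupling limit without decay assumptions]{Weak coupling limit for degenerate kinetic energies: arbitrary decay and asymptotics to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We strengthen a theorem of Cuenin and Merz on the weakly coupled eigenvalues of $|\Delta+1|-\lambda V$. Their asymptotic law is shown to hold for all form bounded $V\geq0$, whatever their decay, and for all real $V$ whose positive part induces a compact operator on the Fermi sphere. A counterexample shows that compactness of the operator induced by $V$ itself is not enough. For potentials in the endpoint Tomas--Stein class, and in its weak-type version, we obtain an expansion to all orders. We also find the precise asymptotics for the Coulomb potential.
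\end{abstract}

\maketitle

\section{Introduction and main results}

The operator
\begin{align}
  H_\lambda=T-\lambda V,\qquad T=|\Delta+1|,\qquad\text{in }L^2(\R^d),\ d\geq2,
\end{align}
with a real potential $V$ and a small coupling constant $\lambda>0$, arises in the BCS theory of superconductivity \cite{FHNS,HS08} and in the Hartree--Fock theory of the electron gas \cite{GHL}. The symbol of $T$ vanishes on the unit sphere $S$. For this reason arbitrarily weak attractive potentials bind \cite{LSW,HHRV}, and the binding energies are governed by the operator $\cv_S=\F_SV\F_S^*$ in $L^2(S)$, where $\F_S$ is the Fourier restriction operator. Let $-e_1(\lambda)\leq-e_2(\lambda)\leq\dots\leq0$ be the negative min-max values of $H_\lambda$, and let $a_S^1\geq a_S^2\geq\dots\geq0$ be the positive max-min values of $\cv_S$. Both sequences are completed by zeros if necessary; see Section \ref{s:prelim}. The weak coupling law states that
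\begin{align}\label{eq:law}
  \alpha_j(\lambda):=\frac{1}{\lambda\ln(1/e_j(\lambda))}\longrightarrow a_S^j\qquad\text{as }\lambda\to0,
\end{align}
where $\alpha_j(\lambda):=0$ if $e_j(\lambda)=0$. For $0<a_S^j<\infty$ this means $e_j(\lambda)=\exp(-(1+o(1))/(\lambda a_S^j))$.

For integrable potentials the law is due to Frank, Hainzl, Naboko, and Seiringer \cite{FHNS} and Hainzl and Seiringer \cite{HS10}. Cuenin and Merz \cite[Theorem 1.1]{CM} used the Tomas--Stein theorem to extend it to the amalgamated space $\ell^{\frac{d+1}2}L^{\frac d2}$. In \cite[Appendix B]{CM} they also treat certain mixed norm and radial classes. We are not aware of a more general result; see also \cite{CM22}. Our first theorem removes the decay assumption. We only assume that
\begin{align}\label{eq:standing}
  V\in L^1_{\rm loc}(\R^d;\R),\qquad\int V_+|\psi|^2\,\rd x\lesssim_V\|\psi\|_{H^1}^2\quad\text{for }\psi\in H^1(\R^d),
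\end{align}
which is what is needed to define $H_\lambda$ for small $\lambda$. Let $a_+$ be the essential norm of $\F_SV_+\F_S^*$, with $a_+=\infty$ if this operator is unbounded.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and assume \eqref{eq:standing}. Then, for every $j\in\N$,
\begin{align}\label{eq:twosided}
  a_S^j\leq\liminf_{\lambda\to0}\alpha_j(\lambda)\leq\limsup_{\lambda\to0}\alpha_j(\lambda)\leq\max\{a_S^j,a_+\}.
\end{align}
Moreover, \eqref{eq:law} holds in $[0,\infty]$ for all $j$ in each of the following cases:
\begin{enumerate}
\item[(a)] $V\geq0$;
\item[(b)] $\F_SV_+\F_S^*$ is compact.
\end{enumerate}
\end{theorem}

Thus, for $V\geq0$, the bound $e_1(\lambda)\leq\exp(-c/\lambda)$ holds for some $c>0$ and all small $\lambda$ \emph{if and only if} $\cv_S$ is bounded. In case (b) the repulsive part $V_-$ is arbitrary. This case contains $\ell^{\frac{d+1}2}L^{\frac d2}$, by \cite[Lemma 2.3]{CM}. The proof of \eqref{eq:twosided} uses no curvature, and it applies to all $C^1$ Fermi surfaces (Theorem \ref{thm:general}).

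The law \eqref{eq:law} determines $e_j(\lambda)$ only up to a factor $\exp(o(1/\lambda))$. The next order, which fixes this factor, was found in \cite{HS08,HS10} for integrable $V$, and in \cite[Subsection 4.4]{CM} for $V\in L^{\frac{d+1}2-\epsilon}$ with $0<\epsilon\leq1/2$. The endpoint was not reached there, and higher orders were expected to require smaller classes of potentials. Our second theorem shows that no such restriction is needed. It concerns a class $\cy$, defined in \eqref{eq:defY}, which for $d\geq3$ contains the weak-type space $\ell^{\frac{d+1}2,\infty}L^{\frac d2}$.

\begin{theorem}\label{thm:allorders}
Let $d\geq2$ and let $V\in\cy$ be real. Then $\cv_S$ is bounded, and the following holds.
\begin{enumerate}
\item[(i)] The law \eqref{eq:law} holds for all $j$. If $a_S^j=0$, then $e_j(\lambda)\leq\exp(-c/\lambda^2)$ for some $c>0$ and all small $\lambda$.
\item[(ii)] If $a_S^j>\lim_{k\to\infty}a_S^k$, then there are $c_{j,0},c_{j,1},\ldots\in\R$ such that, for every $N\in\N$,
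\begin{align}\label{eq:expansion}
  e_j(\lambda)=\exp\Big(-\frac1{\lambda a_S^j}-\sum_{n=0}^{N-1}c_{j,n}\lambda^n+O(\lambda^N)\Big)\qquad\text{as }\lambda\to0.
\end{align}
\end{enumerate}
In particular, if $d\geq3$ and $V\in\ell^{\frac{d+1}2}L^{\frac d2}$, then \eqref{eq:expansion} holds for every positive eigenvalue of $\cv_S$.
\end{theorem}

The coefficient $c_{j,0}$ is given in \eqref{eq:cj0}. The second assertion in (i) is stated in \cite{CM} for the class considered there. No sign is assumed in Theorem \ref{thm:allorders}, and $\cv_S$ need not be compact. For example, every real $V$ with $|V(x)|\leq(1+|x_1|+x_2^2+\dots+x_d^2)^{-1}$ is admissible. Among conditions that are invariant under permutations of unit cubes, the one defining $\cy$ is optimal (Proposition \ref{prop:sharp}).

It is natural to ask whether $V_+$ can be replaced by $V$ in Theorem \ref{thm:main}(b). The answer is negative, even if the quadratic form of $\cv_S$ converges absolutely. In particular, $a_+$ cannot be dropped from \eqref{eq:twosided}.

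\begin{theorem}\label{thm:counter}
Let $d\geq2$. There is a real $V\in C^\infty(\R^d)$, vanishing at infinity, such that $\F_S|V|\F_S^*$ is bounded, $\cv_S$ is compact, and $\limsup_{\lambda\to0}\alpha_1(\lambda)>a_S^1$.
\end{theorem}

If $V\geq0$ and $\cv_S$ is unbounded, Theorem \ref{thm:main} only says that $\lambda\ln(1/e_j(\lambda))\to0$. The borderline example is $V=|x|^{-1}$ in $d=3$, for which Gontier, Hainzl, and Lewin \cite{GHL} proved $e_1(\lambda)\lesssim\exp(-\sqrt{\pi/\lambda})$. In Theorem \ref{thm:coulomb} we show that
\begin{align*}
  e_1(\lambda)=4\exp\Big(-\frac{\pi^{3/2}}{2\sqrt\lambda}\Big)\big(1+O(\lambda^{1/4})\big).
\end{align*}

Two questions are not addressed here. We do not identify the limit of $\alpha_j(\lambda)$ for sign-changing $V\notin\cy$ with $a_S^j<a_+$. Nor do we describe geometrically those $V\geq0$ for which $\cv_S$ is bounded. The latter is the Mizohata--Takeuchi problem, whose conjectured answer was disproved by Cairo \cite{Cairo}.

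The proofs in \cite{FHNS,HS10,CM} show that the Birman--Schwinger operator is close in norm to its singular part. Our proof of Theorem \ref{thm:main} is variational instead, and rests on comparing $(T+e)^{-1}$ with a positive convolution of surface measure. A variational approach to weak coupling was used by Frank, Morozov, and Vugalter \cite{FMV} for Pauli operators. See also \cite{BSW} for recent work on slowly decaying potentials for the Laplacian in $\R^2$. Theorem \ref{thm:allorders} rests on off-diagonal decay between the level sets of $V$. This combines the argument of Tomas \cite{Tomas} with a decomposition in the spirit of Keel and Tao \cite{KT}. The boundedness of $\cv_S$ for $V\in L^{\frac{d+1}2,\infty}$ is due to Bak and Seeger \cite{BS}.

\smallskip
\emph{Notation.} We write $a\lesssim b$ if $a\leq Cb$, where $C$ may depend on $d$ and, in Sections \ref{s:main} and \ref{s:allorders}, on $V$. The energy $e>0$ is small, and $L:=\ln(1/e)$. We set $\langle x\rangle=(1+|x|^2)^{1/2}$ and $V_\pm=\max\{\pm V,0\}$. The Fourier transform is unitary, so that $T(\xi)=||\xi|^2-1|$; the normalization in \cite{CM} differs by factors of $2\pi$.

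\section{Preliminaries}\label{s:prelim}

\subsection{Potential classes}

Under \eqref{eq:standing} and for small $\lambda$, the form $\langle\psi,T\psi\rangle-\lambda\int V|\psi|^2$ is closed on $\cq=\{\psi\in H^1:V_-^{1/2}\psi\in L^2\}$ and bounded below by $-C\lambda\|\psi\|^2$. It defines $H_\lambda$. We let $-e_j(\lambda)$ be the minimum of $0$ and the $j$-th min-max value of $H_\lambda$. If $V$ is relatively form compact, the nonzero $-e_j(\lambda)$ are exactly the negative eigenvalues.

Tile $\R^d$ by unit cubes $Q_s$, $s\in\Z^d$, and let $v_s\in[0,\infty]$ be the best constant in
\begin{align*}
  \int_{Q_s}|V||\psi|^2\,\rd x\leq v_s\|\psi\|^2_{H^1(Q_s)}.
\end{align*}
By Sobolev's inequality, $v_s\lesssim_p\|V\|_{L^p(Q_s)}$ for $p=d/2$ if $d\geq3$, and for any $p>1$ if $d=2$. We say that $V\in\cy$ if
\begin{align}\label{eq:defY}
  \sup_sv_s<\infty\qquad\text{and}\qquad\sup_{t>0}\ t^{\frac{d+1}2}\,\#\{s:v_s>t\}<\infty.
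\end{align}
This implies \eqref{eq:standing} for real $V$.

\subsection{Definition of $a_S^j$}

Let $\omega$ be surface measure on $S$ and
\begin{align*}
  (\F_S^*u)(x)=(2\pi)^{-d/2}\int_S\e^{\I x\cdot\xi}u(\xi)\,\rd\omega(\xi),\qquad u\in L^2(S).
\end{align*}
We have $\|\F_S^*u\|_\infty\lesssim\|u\|$. For a function $G$ we write $\cv_S[G]=\F_SG\F_S^*$. On the space $\cd=\{u:\int V_-|\F_S^*u|^2<\infty\}$ consider the form
\begin{align*}
  q[u]=\int V|\F_S^*u|^2\,\rd x\in(-\infty,\infty].
\end{align*}
We define $a_S^j\in[0,\infty]$ as the supremum of those $b>0$ for which $q[u]\geq b\|u\|^2$ on some $j$-dimensional subspace of $\cd$, with $\sup\emptyset=0$. If $\cv_S[|V|]$ is compact, the nonzero $a_S^j$ are the positive eigenvalues of $\cv_S$, counted with multiplicity.

The operator $\one_{\{|x|<R\}}V_+^{1/2}\F_S^*$ is Hilbert--Schmidt, and $\one_{\{|x|>R\}}\to0$ strongly as $R\to\infty$. Hence
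\begin{align}\label{eq:aplus}
  a_+=\lim_{R\to\infty}\ \sup_{\|u\|=1}\int_{|x|>R}V_+|\F_S^*u|^2\,\rd x,
\end{align}
and $\lim_ka_S^k\leq a_+$. If $a_S^j>a_+$, then \eqref{eq:twosided} gives $e_k(\lambda)<e_j(\lambda)$ for some $k$ and all small $\lambda$, so that $-e_j(\lambda)$ is a discrete eigenvalue. The same is true in Theorem \ref{thm:allorders}(ii).

\subsection{Birman--Schwinger principle}

Let $\mu_j(e)$ be the supremum of those $b>0$ for which
\begin{align*}
  \int V|\psi|^2\,\rd x\geq b\,\langle\psi,(T+e)\psi\rangle
\end{align*}
on some $j$-dimensional subspace of $\cq$, again with $\sup\emptyset=0$. It is finite, and it is continuous in $e$ because $\mu_j(e')\leq\mu_j(e)\leq(e'/e)\mu_j(e')$ for $e<e'$. By the min-max principle,
\begin{align}\label{eq:BS}
  e_j(\lambda)>e\iff\lambda\mu_j(e)>1.
\end{align}
Consequently,
\begin{align}\label{eq:BS2}
  \lambda\mu_j(e_j(\lambda))=1\qquad\text{whenever }e_j(\lambda)>0,
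\end{align}
and $e_j(\lambda)>0$ if $\mu_j$ is unbounded. Since $e_j(\lambda)\to0$ as $\lambda\to0$, any upper or lower asymptotic bound for $\mu_j(e)/L$ as $e\to0$ gives the same bound for $\alpha_j(\lambda)$.

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

\subsection{Outline of the proof}

We compare $(T+e)^{-1}$ with $L\,\nu*\omega$, where $\nu$ is a probability measure concentrated near the origin. As a result, a state of low kinetic energy is an average of modulated waves $\e^{\I x\cdot\eta}\F_S^*u_\eta$. Modulations are invisible to $V$, so Jensen's inequality bounds the potential energy near infinity by $a_+$, with no loss in the constant. On bounded sets we can take weak limits.

\subsection{The resolvent as a convolution}

Set $\delta=L^{-1/4}$, $\tau=L^{-1/2}$, and $\epsilon_\pm=eL^{\pm1}$. Let $\nu_\pm$ be the probability measures on $\R^d$ with densities
\begin{align*}
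  \kappa_\pm(\eta)=Z_\pm^{-1}(|\eta|^2+\epsilon_\pm^2)^{-d/2}\one_{\{|\eta|<\delta\}},
\end{align*}
and let $p_\pm(\xi)=\int_S\kappa_\pm(\xi-\zeta)\,\rd\omega(\zeta)$.

\begin{lemma}\label{lem:poisson}
As $e\to0$, uniformly in $\xi$,
\begin{align*}
  L\,(T+e)\,p_+\leq1+o(1)\ \text{ on }\R^d,\qquad L\,(T+e)\,p_-\geq1-o(1)\ \text{ on }\{T<\tau\}.
\end{align*}
\end{lemma}

\begin{proof}
We have $Z_\pm=|S|(\ln(\delta/\epsilon_\pm)+O(1))=(1+o(1))|S|L$. Let $r=\dist(\xi,S)$. If $r\geq\delta$, then $p_\pm(\xi)=0$. Otherwise let $\zeta_0\in S$ be nearest to $\xi$, and parametrize $\zeta\in S$ with $|\zeta-\zeta_0|<2\delta$ by its projection $y$ to the tangent plane at $\zeta_0$. Then
\begin{align}\label{eq:local}
  |\xi-\zeta|^2=(1+o(1))(r^2+|y|^2),\quad\rd\omega=(1+o(1))\,\rd y,\quad T(\xi)=(2+o(1))r.
\end{align}
Since $\int_{\R^{d-1}}(|y|^2+t^2)^{-d/2}\,\rd y=|S|/(2t)$ for $t>0$, we obtain
\begin{align*}
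  Lp_\pm(\xi)\leq\frac{1+o(1)}{2\sqrt{r^2+\epsilon_\pm^2}}.
\end{align*}
If $T(\xi)<\tau$, then $r,\epsilon_\pm=o(\delta)$. The cutoff at distance $\delta$ is then negligible, and equality holds. It remains to note that $e=o(\epsilon_+)$ and $\epsilon_-=o(e)$.
\end{proof}

The functions $m_\pm(x)=\int\e^{\I x\cdot\eta}\,\rd\nu_\pm(\eta)$ satisfy $|m_\pm|\leq1$ and tend to $1$ locally uniformly as $e\to0$.

\subsection{Lower bound}

Let $0<b<a_S^j$. By monotone convergence and compactness of the unit sphere in $\C^j$, there are a $j$-dimensional subspace $\ce\subset\cd$ and $R<\infty$ such that
\begin{align*}
  \int_{|x|<R}V_+|\F_S^*u|^2-\int V_-|\F_S^*u|^2>b\qquad\text{for }u\in\ce,\ \|u\|=1.
\end{align*}
For $u\in\ce$ put $\psi=m_+\F_S^*u$. For small $e$ we then have $\int V|\psi|^2\geq b\|u\|^2$ on $\ce$; in particular, $u\mapsto\psi$ is injective. Moreover, $\widehat\psi=\kappa_+*(u\,\rd\omega)$, so the Cauchy--Schwarz inequality gives $|\widehat\psi|^2\leq p_+\cdot\kappa_+*(|u|^2\rd\omega)$. Thus
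\begin{align}\label{eq:trial}
  \langle\psi,(T+e)\psi\rangle\leq\|(T+e)p_+\|_\infty\|u\|^2\leq(1+o(1))L^{-1}\|u\|^2.
\end{align}
Hence $\psi\in\cq$ and $\liminf_{e\to0}\mu_j(e)/L\geq b$. This proves the first inequality in \eqref{eq:twosided}.

\subsection{Upper bound}

We may assume $a_+<\infty$, so that $V_+^{1/2}\F_S^*$ is bounded. Suppose that $a_+<b<\limsup_{e\to0}\mu_j(e)/L$. We must show that $a_S^j\geq b$. Along a sequence $e\to0$ there are linear maps $\C^j\ni c\mapsto\psi\in\cq$ with
\begin{align*}
  L\langle\psi,(T+e)\psi\rangle=|c|^2,\qquad\int V|\psi|^2\geq b|c|^2.
\end{align*}
Write $\psi=\psi^\low+\psi^\high$ with $\psi^\low=\one_{\{T<\tau\}}\psi$. Since $\langle\xi\rangle^2\leq3T/\tau$ on $\{T\geq\tau\}$,
\begin{align}\label{eq:high}
  \|\psi^\high\|_{H^1}^2\leq3|c|^2/(\tau L)\to0.
\end{align}
Put $g=\one_{\{T<\tau\}}\widehat\psi/p_-$ and $u_\eta(\zeta)=g(\zeta+\eta)$ for $\zeta\in S$. By Fubini's theorem and Lemma \ref{lem:poisson},
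\begin{align}\label{eq:rep}
  \psi^\low(x)=\int\e^{\I x\cdot\eta}(\F_S^*u_\eta)(x)\,\rd\nu_-(\eta),\qquad\int\|u_\eta\|^2\,\rd\nu_-=\int p_-|g|^2\leq(1+o(1))|c|^2.
\end{align}
After passing to a subsequence, $\bar u=\int u_\eta\,\rd\nu_-$ converges weakly in $L^2(S)$ for every $c$. The limit $u=u(c)$ is linear in $c$.

Fix $c$ with $|c|=1$. Then $\|u\|\leq1$ and
\begin{align}\label{eq:variance}
  \int\|u_\eta-u\|^2\,\rd\nu_-\leq1-\|u\|^2+o(1).
\end{align}
We have $\psi^\low=m_-\F_S^*u+w$, where
\begin{align*}
  w(x)=\int\e^{\I x\cdot\eta}\,\F_S^*(u_\eta-u)(x)\,\rd\nu_-(\eta).
\end{align*}
The functions $w$ are uniformly bounded. They tend to zero pointwise, because $w(x)=\F_S^*(\bar u-u)(x)+O(\delta|x|)$. Hence $\int_{|x|<R}V_+|w|^2\to0$ for every $R$. On the other hand, by Jensen's inequality,
\begin{align*}
  \int_{|x|>R}V_+|w|^2\leq\int\Big(\int_{|x|>R}V_+|\F_S^*(u_\eta-u)|^2\,\rd x\Big)\rd\nu_-(\eta).
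\end{align*}
Together with \eqref{eq:aplus} and \eqref{eq:variance}, this shows that
\begin{align*}
  \limsup\|V_+^{1/2}w\|^2\leq a_+(1-\|u\|^2)\qquad\text{and}\qquad V_+^{1/2}w\rightharpoonup0\ \text{ in }L^2.
\end{align*}
Next, $V_+^{1/2}m_-\F_S^*u\to V_+^{1/2}\F_S^*u$ in norm by dominated convergence, and $V_+^{1/2}\psi^\high\to0$ in norm by \eqref{eq:standing} and \eqref{eq:high}. Therefore
\begin{align*}
  \limsup\int V_+|\psi|^2\leq\int V_+|\F_S^*u|^2+a_+(1-\|u\|^2).
\end{align*}
Since $\psi\to\F_S^*u$ in $L^2_{\rm loc}$, Fatou's lemma gives $\liminf\int V_-|\psi|^2\geq\int V_-|\F_S^*u|^2$. We conclude that $u\in\cd$ and
\begin{align*}
  b\leq q[u]+a_+(1-\|u\|^2).
\end{align*}
As $b>a_+$, it follows that $u\neq0$ and $q[u]\geq b\|u\|^2$. So the range of $c\mapsto u(c)$ has dimension $j$, and $a_S^j\geq b$. This proves \eqref{eq:twosided}, and with it case (b).

\subsection{Non-negative potentials}

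Let $V\geq0$. We show that $a_S^j\geq a_+$, which gives case (a). If $\cv_S$ is bounded, this is the min-max principle. It therefore suffices to prove that $a_S^j<\infty$ for some $j$ forces $\cv_S$ to be bounded.

Assume $a_S^j<\infty$. Then $\cd_+=\{u:q[u]<\infty\}$ has algebraic codimension less than $j$. By Fatou's lemma, $q$ is a closed form on $\cd_+$. The associated self-adjoint operator in $\overline{\cd_+}$ has fewer than $j$ spectral points, with multiplicity, above $a_S^j$, so it is bounded. Hence $\cd_+$ is closed and $q$ is bounded on it. It remains to show that $C^\infty(S)\subset\cd_+$.

For every $\zeta\in S$, the map $u\mapsto(u(\zeta),u(-\zeta))$ sends $C^\infty(S)\cap\cd_+$ onto $\C^2$. Indeed, otherwise a nontrivial combination of the two point evaluations would vanish on the common kernel of finitely many $L^2$-bounded functionals, and so would itself be $L^2$-bounded. By compactness of $S$, there are $u_1,\dots,u_n\in C^\infty(S)\cap\cd_+$ with
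\begin{align*}
  \sum_i|\e^{\I\vartheta}u_i(\zeta)+\e^{-\I\vartheta}u_i(-\zeta)|^2\gtrsim1\qquad\text{for all }\zeta\in S,\ \vartheta\in\R.
\end{align*}
For smooth $u$, stationary phase \cite[Chapter VIII]{Stein} gives
\begin{align*}
  (\F_S^*u)(r\zeta)=(2\pi)^{-\frac12}r^{-\frac{d-1}2}\big(\e^{\I\vartheta}u(\zeta)+\e^{-\I\vartheta}u(-\zeta)+O(r^{-1})\big),\quad\vartheta=r-\tfrac{(d-1)\pi}4.
\end{align*}
Applied to the $u_i$, this yields $\int V\langle x\rangle^{1-d}\,\rd x<\infty$. Applied once more, it yields $q[u]<\infty$ for all smooth $u$. \qed

\section{Proof of Theorem \ref{thm:allorders}}\label{s:allorders}

\subsection{Level sets of the potential}

Let $0\neq V\in\cy$, $W=|V|^{1/2}$, $J=\sgn V$, and $\beta=(d-1)/2$. For $m\geq0$, let $\Omega_m$ be the union of the cubes with $2^{-m-1}<v_s/\sup_{s'}v_{s'}\leq2^{-m}$. Let $P_m$ be multiplication by $\one_{\Omega_m}$, and set $W_m=\one_{\Omega_m}W$. We work in $\ch=\bigoplus_mL^2(\Omega_m)$. Since $\int_{Q_s}|V|\leq v_s$ and $\Omega_m$ consists of $O(2^{m(\beta+1)})$ cubes,
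\begin{align}\label{eq:Wm}
  \|W_m\|_{L^2}^2\lesssim2^{m\beta},\qquad\|W_m\langle\nabla\rangle^{-1}\|^2\lesssim2^{-m}.
\end{align}

For $|t|\leq1/2$, let $\omega_t$ be the image of $(1+t)^{(d-2)/2}\omega$ under dilation by $\sqrt{1+t}$. Then $\rd\xi=\frac12\,\rd\omega_t\,\rd t$ with $t=|\xi|^2-1$. Put
\begin{align*}
  k_t(x)=(2\pi)^{-d}\int\e^{\I x\cdot\xi}\,\rd\omega_t(\xi)=(1+t)^{\frac{d-2}2}k_0(\sqrt{1+t}\,x).
\end{align*}
The bound $|k_0|+|\nabla k_0|\lesssim\langle x\rangle^{-\beta}$ gives $|\partial_tk_t|\lesssim\langle x\rangle^{1-\beta}$, and so
\begin{align}\label{eq:kt}
  |k_t(x)|\lesssim\langle x\rangle^{-\beta},\qquad|k_t(x)-k_0(x)|\lesssim|t|^{\frac12}\langle x\rangle^{\frac12-\beta}.
\end{align}
Let $K_t^{mn}$ be the operator with kernel $W_m(x)k_t(x-y)W_n(y)$, and write $m\wedge n=\min\{m,n\}$.

\begin{lemma}\label{lem:blocks}
With $\gamma=1/(6d)$ we have, uniformly in $|t|\leq1/2$,
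\begin{align*}
  \|K_t^{mn}\|\lesssim2^{-|m-n|/8},\qquad\|K_t^{mn}-K_0^{mn}\|\lesssim2^{-|m-n|/16}\,(2^{m\wedge n}|t|)^\gamma.
\end{align*}
\end{lemma}

\begin{proof}
Let $m\leq n$ and $\varrho=2^{(m+n)/2}$. Fix $\phi\in C_c^\infty(\R^d)$ equal to $1$ on the unit ball. For $R\geq1$, split $k_t$ into the near part $k_t\phi(\cdot/R)$ and the remaining far part. By \eqref{eq:Wm} and \eqref{eq:kt}, the far part contributes $O((\varrho/R)^\beta)$ to $K_t^{mn}$ in Hilbert--Schmidt norm.

Write $\phi(x/R)=\int\e^{\I x\cdot\eta}\phi_R(\eta)\,\rd\eta$. Convolution with the near part is the Fourier multiplier $\omega_t*\phi_R$, and
\begin{align*}
  |\omega_t*\phi_R|\leq G:=\omega_t*|\phi_R|\lesssim R\langle\xi\rangle^{-2}.
\end{align*}
By \eqref{eq:Wm}, the near part contributes $O(R/\varrho)$. Taking $m=n$ and $R=\varrho$ gives $\|K_t^{mm}\|\lesssim1$. It follows that
\begin{align*}
  \|W_mG(-\I\nabla)W_m\|=\Big\|\int|\phi_R(\eta)|\,\e^{\I x\cdot\eta}K_t^{mm}\e^{-\I x\cdot\eta}\,\rd\eta\Big\|\lesssim1.
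\end{align*}
So the contribution of the near part is also bounded by
\begin{align*}
  \|W_mG(-\I\nabla)^{1/2}\|\,\|G(-\I\nabla)^{1/2}W_n\|\lesssim(R2^{-n})^{1/2}.
\end{align*}
The choice $R=2^{(m+3n)/4}$ proves the first claim, since $\beta\geq1/2$.

Next we show that
\begin{align}\label{eq:holder}
  \|K_t^{mn}-K_0^{mn}\|\lesssim(\varrho|t|)^{1/d}.
\end{align}
Take $R=\varrho(\varrho|t|)^{1/d}$. If $R\geq1$, the two near parts are $O(R/\varrho)$. By \eqref{eq:kt}, the difference of the far parts is $O(|t|^{1/2}R^{1/2-\beta}\varrho^\beta)$. Both bounds equal $(\varrho|t|)^{1/d}$. If $R<1$, the latter bound holds for the whole difference. This proves \eqref{eq:holder}. The geometric mean of \eqref{eq:holder} and the first claim, with weights $1/6$ and $5/6$, gives the second claim.
\end{proof}

By Schur's test, the blocks $K_0^{mn}$ define a bounded operator $K$ in $\ch$. Hence $A=W\F_S^*$ is bounded, $K=AA^*$, and $\cv_S=A^*JA$.

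\subsection{The Birman--Schwinger operator}

Let $BS(e)=W(T+e)^{-1}W$. For $\theta\geq0$, let $\ch_\theta\subset\ch$ be the space with norm $(\sum_m2^{2\theta m}\|P_mf\|^2)^{1/2}$. The next lemma replaces the norm bound on the regular part used in \cite{HS10,CM}.

\begin{lemma}\label{lem:BS}
Let $0<e\leq1/2$.
\begin{enumerate}
\item[(a)] We have $BS(e)\leq LK+C$, with $C$ independent of $e$.
\item[(b)] There is a symmetric operator $M$, bounded from $\ch_\theta$ to $\ch_{\theta'}$ whenever $0\leq\theta'<\theta<1/16$, such that
\begin{align*}
  \|BS(e)-LK-M\|_{\ch_\theta\to\ch}\lesssim_\theta e^\theta\qquad\text{for }0<\theta<\min\{\gamma,1/16\}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $l=m\wedge n$ and $t_l=2^{-l-1}$. Splitting the resolvent at $T=t_l$, we find
\begin{align}\label{eq:split}
  P_mBS(e)P_n=\ln(1+t_l/e)K_0^{mn}+D^{mn}(e),
\end{align}
where
\begin{align*}
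  D^{mn}(e)=\frac12\int_{|t|<t_l}\frac{K_t^{mn}-K_0^{mn}}{|t|+e}\,\rd t+W_m\frac{\one_{\{T\geq t_l\}}}{T+e}W_n.
\end{align*}
By \eqref{eq:Wm}, the last term has norm $O(2^{l-(m+n)/2})=O(2^{-|m-n|/2})$. Together with Lemma \ref{lem:blocks}, this shows that $D^{mn}(0)$ is well defined and that
\begin{align}\label{eq:D}
\begin{split}
  \|D^{mn}(e)\|&\lesssim2^{-|m-n|/16},\\
  \|D^{mn}(e)-D^{mn}(0)\|&\lesssim2^{-|m-n|/16}\min\{1,(2^le)^\gamma\}.
\end{split}
\end{align}
For the second bound we used $\int_0^\infty t^{\gamma-1}\frac e{t+e}\,\rd t\lesssim e^\gamma$ and $e/(T+e)\leq\min\{1,e/t_l\}$ on $\{T\geq t_l\}$.

The numbers $b_k=\ln(1+t_{k-1}/e)-\ln(1+t_k/e)$ are positive and summable. With $P_{\geq k}=\sum_{m\geq k}P_m$, formula \eqref{eq:split} reads
\begin{align*}
  BS(e)=\ln(1+t_0/e)K-\sum_{k\geq1}b_kP_{\geq k}KP_{\geq k}+D(e).
\end{align*}
Here $\ln(1+t_0/e)\leq L$, the sum is a non-negative operator, and $D(e)$ is uniformly bounded by Schur's test. This proves (a).

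Let $M$ have the blocks $(\ln t_l)K_0^{mn}+D^{mn}(0)$, whose norms are $O((1+l)2^{-|m-n|/16})$. The blocks of $BS(e)-LK-M$ are
\begin{align*}
  \ln(1+e/t_l)K_0^{mn}+D^{mn}(e)-D^{mn}(0).
\end{align*}
By \eqref{eq:D}, their norms are $O_\theta(2^{-|m-n|/16}(2^ne)^\theta)$. Schur's test now gives (b).
\end{proof}

\subsection{Leading order}

For a bounded self-adjoint operator $X$, let $\mm_j(X)$ be the positive part of its $j$-th max-min value. Then $\mm_j$ is $1$-Lipschitz in norm, and $\mm_j(Z^*XZ)\leq\mm_j(X)$ for contractions $Z$. Put
\begin{align*}
  h=1/L,\qquad B=h\,BS(e),\qquad\ca=B^{1/2}JB^{1/2}.
\end{align*}
The polar decompositions of $W(T+e)^{-1/2}$ and of $A$ show that
\begin{align*}
  h\mu_j(e)=\mm_j(\ca),\qquad a_S^j=\mm_j(K^{1/2}JK^{1/2}).
\end{align*}
By Lemma \ref{lem:BS}(a), we have $B^{1/2}=(K+Ch)^{1/2}Z$ with a contraction $Z$. Since $\|(K+Ch)^{1/2}-K^{1/2}\|\leq\sqrt{Ch}$,
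\begin{align}\label{eq:upper}
  h\mu_j(e)\leq\mm_j\big((K+Ch)^{1/2}J(K+Ch)^{1/2}\big)\leq a_S^j+O(\sqrt h).
\end{align}
Combined with the lower bound of Section \ref{s:main}, this gives $\mm_j(\ca)\to a_S^j$ for all $j$, and hence \eqref{eq:law}. If $a_S^j=0$ and $e_j(\lambda)>0$, then \eqref{eq:BS2} and \eqref{eq:upper} give $1\lesssim\lambda\sqrt{\ln(1/e_j(\lambda))}$. This proves (i).

\subsection{Higher orders}

Let $a=a_S^j>\lim_ka_S^k$. Then $a$ is an isolated eigenvalue of $\cv_S$ of finite multiplicity $p$, say $a=a_S^{i+1}=\dots=a_S^{i+p}$. Let $\ce$ be the eigenspace and $\pi_\ce$ the orthogonal projection onto it. The identity
\begin{align*}
  (z-JK)^{-1}=z^{-1}\big(1+JA(z-\cv_S)^{-1}A^*\big)
\end{align*}
shows that the resolvent of $JK$ has a simple pole at $a$, with residue $\Pi=a^{-1}JA\pi_\ce A^*$. The map $X_0=JA|_\ce$ is a bijection from $\ce$ onto $\ran\Pi=\ker(JK-a)$, and $X_0^*KX_0=a^2$. For a small circle around $a$ we have
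\begin{align*}
  \Pi=\frac1{2\pi\I}\oint(z-JK)^{-1}\,\rd z,\qquad\mathcal R:=\frac1{2\pi\I}\oint\frac{(z-JK)^{-1}}{z-a}\,\rd z,\qquad(a-JK)\mathcal R=1-\Pi.
\end{align*}

We now conjugate with weights, following Combes and Thomas \cite{CT}. By Lemma \ref{lem:blocks}, the operator with blocks $2^{\theta(m-n)}K_0^{mn}$ tends to $K$ in norm as $\theta\to0$. Hence there is $0<\theta_0<\min\{\gamma,1/16\}$ such that $z-JK$ is invertible in $\ch_\theta$ for $0\leq\theta\leq\theta_0$ and all $z$ on the circle. Thus $\Pi$ and $\mathcal R$ are bounded in $\ch_\theta$. Since $\ch_\theta$ is dense and $\Pi$ has finite rank, $\ran\Pi\subset\ch_\theta$. Therefore $\ch_+=\bigcap_{\theta<\theta_0}\ch_\theta$ contains $\ran\Pi$ and is invariant under $J$, $K$, $M$, and $\mathcal R$.

Let $\Lambda_0=a$, and define $X_n:\ce\to\ch_+$ and $\Lambda_n:\ce\to\ce$ for $n\geq1$ by
\begin{align*}
  Y_n=JMX_{n-1}-\sum_{k=1}^{n-1}X_k\Lambda_{n-k},\qquad\Lambda_n=X_0^{-1}\Pi Y_n,\qquad X_n=\mathcal RY_n.
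\end{align*}
Then $(JK-a)X_n=X_0\Lambda_n-Y_n$. Fix $N$, and set $X=\sum_{n=0}^Nh^nX_n$ and $\Lambda=\sum_{n=0}^Nh^n\Lambda_n$. We obtain $J(K+hM)X=X\Lambda+O(h^{N+1})$. Since $e=\exp(-1/h)$, Lemma \ref{lem:BS}(b) gives
\begin{align*}
  JBX=X\Lambda+O(h^{N+1}).
\end{align*}
For the same reason, $\Gamma=X^*BX$ differs by $O(h^{N+1})$ from a polynomial in $h$ with constant term $a^2$. The isometry $U=B^{1/2}X\Gamma^{-1/2}:\ce\to\ch$ therefore satisfies
\begin{align*}
  \ca U=U\Gamma^{1/2}\Lambda\Gamma^{-1/2}+O(h^{N+1})=U\widetilde\Lambda(h)+O(h^{N+1}),
\end{align*}
where $\widetilde\Lambda(h)=a+h\Lambda_1+\dots$ is a polynomial of degree at most $N$. Its coefficients are Hermitian, because $U^*\ca U$ is. It follows that $\ca$ differs by $O(h^{N+1})$ from the self-adjoint operator
\begin{align*}
  \ca'=U\widetilde\Lambda(h)U^*+(1-UU^*)\ca(1-UU^*).
\end{align*}
By the previous subsection, $\mm_k(\ca')\to a_S^k$ for every $k$. So for small $h$, the spectrum of $\ca'$ in a fixed neighborhood of $a$ consists of the $p$ eigenvalues $\mm_{i+1}(\ca'),\dots,\mm_{i+p}(\ca')$. These must be the eigenvalues of $\widetilde\Lambda(h)$.

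By Rellich's theorem \cite[Theorem II.6.1]{Kato}, the eigenvalues of $\widetilde\Lambda(h)$ are given by analytic functions near $h=0$, and their order is constant for small $h>0$. Hence $h\mu_j(e)=f(h)+O(h^{N+1})$, with $f$ real analytic and $f(0)=a$. At $e=e_j(\lambda)$, equation \eqref{eq:BS2} becomes
\begin{align*}
  \lambda=h/f(h)+O(h^{N+2}).
\end{align*}
The inverse function $F$ of $h\mapsto h/f(h)$ is analytic, with $F(\lambda)=a\lambda+O(\lambda^2)$. Thus $h=F(\lambda)+O(\lambda^{N+2})$ and $\ln(1/e_j(\lambda))=1/F(\lambda)+O(\lambda^N)$. This is \eqref{eq:expansion}. By uniqueness of asymptotic expansions, the coefficients do not depend on $N$. \qed

\medskip
Note that $\Lambda_1=a^{-1}X_0^*MX_0$. Therefore
\begin{align}\label{eq:cj0}
  c_{j,0}=-w_j/a^2,
\end{align}
where $w_{i+1}\geq\dots\geq w_{i+p}$ are the eigenvalues of the form
\begin{align*}
  \ce\ni u\mapsto\lim_{e\to0}\Big(\langle V\F_S^*u,(T+e)^{-1}V\F_S^*u\rangle-a^2\ln(1/e)\|u\|^2\Big).
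\end{align*}
This agrees with the formula in \cite{HS10} for integrable potentials.

\section{Proof of Theorem \ref{thm:counter}}\label{s:counter}

\subsection{The building block}

We construct a potential that couples waves in the directions of the unit vectors $\be_1$ and $\be_d$. For waves with frequencies exactly on $S$, the contributions of two length scales in $x_1$ cancel. A logarithmic cutoff between the two scales destroys the cancellation at little cost in kinetic energy.

\begin{lemma}\label{lem:block}
For all large $\rho$ there are a real Schwartz function $U$, with $\widehat U$ supported in $\{|\xi|\leq2\}$, and $0\neq\psi\in H^1$ such that, with $e=\rho^{-8}$,
\begin{gather*}
  \|U\|_\infty\lesssim\rho^{-5/4},\qquad\|\cv_S[|U|]\|\lesssim1,\qquad\|\cv_S[U]\|\lesssim\rho^{-1/9},\\
  \int U|\psi|^2\gtrsim L\langle\psi,(T+e)\psi\rangle.
\end{gather*}
\end{lemma}

\begin{proof}
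Write $x=(x_1,x')$. Fix a real even $\theta\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and let
\begin{align*}
  f(x_1)=\frac1{2\pi}\int_\R\big(\theta(\rho^{5/4}t)-\theta(\rho^{3/2}t)\big)\e^{\I x_1t}\,\rd t.
\end{align*}
Then $\|f\|_1\lesssim1$ and $\|f\|_\infty\lesssim\rho^{-5/4}$. Moreover, $\widehat f(t)=0$ for $|t|\leq\rho^{-3/2}$, and
\begin{align}\label{eq:reproduce}
  \int f\Phi\,\rd x_1=\Phi(0)\qquad\text{if }\widehat\Phi\text{ is supported in }\{2\rho^{-3/2}\leq|t|\leq\rho^{-5/4}\}.
\end{align}
Fix a Schwartz function $\chi\geq0$ on $\R^{d-1}$ with $\chi\geq1$ on $[-1,1]^{d-1}$ and $\widehat\chi$ supported in the unit ball. Let
\begin{align*}
  \mathcal T=\{x':|x_k|\leq\rho^2\text{ for }2\leq k\leq d-1,\ |x_d|\leq\rho^4\}.
\end{align*}
The set $\rho\Z^{d-1}\cap\mathcal T$ has about $\rho^{d+1}$ points $y$. For these, let $\chi_y=\chi((\cdot-y)/\rho)$, and let $\delta_y\in\{0,1\}$ be independent random variables with mean $\rho^{-2}$. Put
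\begin{align*}
  g=\sum_y\delta_y\chi_y,\qquad U(x)=\cos(x_1-x_d)f(x_1)g(x'),\qquad G(x)=|f(x_1)|g(x').
\end{align*}
Then $|U|\leq G$, $0\leq g\lesssim1$, and
\begin{align*}
  \E g(x')\lesssim\rho^{-2}\langle x_d/\rho^4\rangle^{-2}\prod_{k=2}^{d-1}\langle x_k/\rho^2\rangle^{-2}.
\end{align*}
Partition $S$ into
\begin{align*}
  \Sigma_0=\{|\xi_1|>3/4\},\qquad\Sigma_1=\{\max_{k<d}|\xi_k|<\rho^{-3/2}/2\},\qquad\Sigma=S\setminus(\Sigma_0\cup\Sigma_1).
\end{align*}

\emph{Step 1: Bounds for $\cv_S[G]$.} Let $\|u\|=1$. If $u$ is supported in $\{|\xi_k|\geq\kappa\}$, then Plancherel's theorem bounds the integral of $|\F_S^*u|^2$ over any hyperplane $\{x_k=\text{const}\}$ by $C/\kappa$. If, in addition, $k\neq1$ and $u$ is supported in $\{|\xi_1|\leq\kappa'\}$, then Bernstein's inequality in $x_1$ bounds the integral over $\{x_1=\text{const},\,x_k=\text{const}\}$ by $C\kappa'/\kappa$. We apply these facts after splitting $u$ into boundedly many pieces.

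First, $\|\one_{\Sigma_0}\cv_S[G]\one_{\Sigma_0}\|\lesssim\|f\|_1\|g\|_\infty\lesssim1$. Second, every $\xi\notin\Sigma_0$ has $|\xi_k|\gtrsim1$ for some $k\geq2$. Hence, for $\Omega\in\{\Sigma,\Sigma_1\}$, the operators $X_y=\one_\Omega\cv_S[|f|\chi_y]\one_\Omega$ satisfy
\begin{align*}
  \|X_y\|\lesssim\rho\|f\|_\infty\lesssim\rho^{-1/4}.
\end{align*}
Third,
\begin{align*}
  \int\E G\,|\F_S^*u|^2\lesssim
  \begin{cases}
    \rho^{-2}/\kappa'&\text{if }|\xi_1|\geq\kappa',\\
    \kappa'/\kappa&\text{if }|\xi_1|\leq\kappa'\text{ and }|\xi_k|\geq\kappa,\ 1<k<d,\\
    \rho^2\kappa'&\text{if }|\xi_1|\leq\kappa'\text{ and }|\xi_d|\geq1/2,
  \end{cases}
\end{align*}
where the conditions refer to the support of $u$. On $\Sigma$ we use the first two bounds with $\kappa'=\rho^{-7/4}$ and $\kappa=\rho^{-3/2}/2$. On $\Sigma_1$ we use the first and the third with $\kappa'=\rho^{-2}$. So $Y=\sum_y\delta_yX_y$ satisfies $\|\E Y\|\lesssim\rho^{-1/4}$ if $\Omega=\Sigma$, and $\|\E Y\|\lesssim1$ if $\Omega=\Sigma_1$.

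The matrix Chernoff inequality \cite[Theorem 5.1.1]{Tropp} states that independent positive semidefinite $n\times n$ matrices $Y_i$ of norm at most $b$ satisfy
\begin{align*}
  \E\Big\|\sum_iY_i\Big\|\leq2\Big\|\sum_i\E Y_i\Big\|+b\ln n.
\end{align*}
Let $\Pi$ be the spectral projection of $\sum_yX_y$ for $(\rho^{-1/4},\infty)$. The trace of $\sum_yX_y$ is $O(\rho^{2d})$, so $\Pi$ has rank $O(\rho^{2d+1})$. Since $0\leq Y\leq\sum_yX_y$, we have $\|Y\|\leq\|\Pi Y\Pi\|+\rho^{-1/4}$. Thus $\E\|Y\|\lesssim\|\E Y\|+\rho^{-1/4}\ln\rho$. By the inequalities of Markov and Chebyshev, we can fix a realization with
\begin{align}\label{eq:realization}
  \|\cv_S[G]\|\lesssim1,\qquad\|\one_\Sigma\cv_S[G]\one_\Sigma\|\lesssim\rho^{-1/4}\ln\rho,\qquad\sum_y\delta_y\gtrsim\rho^{d-1}.
\end{align}

\emph{Step 2: $\cv_S[U]$ is small.} We have $\cv_S[U]=(Z+Z^*)/2$ with $Z=\cv_S[\e^{\I(x_1-x_d)}fg]$. The kernel $Z(\xi,\zeta)$ vanishes unless
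\begin{align}\label{eq:resonance}
  \xi-\zeta=\be_1-\be_d+O(1/\rho)\qquad\text{and}\qquad|\xi_1-\zeta_1-1|\geq\rho^{-3/2}.
\end{align}
The first condition fails if $\xi,\zeta\in\Sigma_0$. If it holds and $\zeta\in\Sigma_1$, then $|\xi|=1$ forces $\xi=\be_1+O(1/\rho)$. Hence $\xi_1=1+O(\rho^{-2})$, and the second condition fails. The case $\xi\in\Sigma_1$ follows from the symmetry $(\xi,\zeta)\mapsto(-\zeta,-\xi)$ of \eqref{eq:resonance}. So $\one_{\Sigma^c}Z\one_{\Sigma^c}=0$. By the Cauchy--Schwarz inequality and \eqref{eq:realization},
\begin{align*}
  \|Z\|\leq2\|\cv_S[G]\|^{1/2}\|\one_\Sigma\cv_S[G]\one_\Sigma\|^{1/2}\lesssim\rho^{-1/9}.
\end{align*}

\emph{Step 3: The trial function.} Let $u$ be the $L^2$-normalized indicator function of the cap of radius $c\rho^{-2}$ around $\be_d$, with $c>0$ small. Let $\nu$ be the probability measure with density proportional to $|\eta|^{-d}\one_{\{\rho^{-8}<|\eta|<\rho^{-5}\}}$. Put
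\begin{align*}
  \psi_1(x)=(\F_S^*u)(x)\int\e^{\I x\cdot\eta}\,\rd\nu(\eta)=:\e^{\I x_d}\phi(x).
\end{align*}
The Poisson integral in the proof of Lemma \ref{lem:poisson} gives $(T+e)\,\nu*\omega\lesssim1/L$. So $\langle\psi_1,(T+e)\psi_1\rangle\lesssim1/L$, as in \eqref{eq:trial}.

The function $\phi$ is a positive superposition of plane waves with frequencies $O(\rho^{-2})$, and their phases are small for $x_1=0$, $x'\in2\mathcal T$. Thus $|\phi(0,x')|\gtrsim\rho^{-(d-1)}$ on $2\mathcal T$. By \eqref{eq:realization}, the function $g_0(x')=g(x')\phi(0,x')$ satisfies $\|g_0\|_2\gtrsim1$.

Let $b(x_1)$ have a Fourier transform proportional to $t^{-1}\one_{\{4\rho^{-3/2}<t<\rho^{-5/4}/2\}}$, normalized by $b(0)=1$. Put
\begin{align*}
  \psi_2(x)=\e^{\I x_1}b(x_1)g_0(x')/\|g_0\|_2.
\end{align*}
On the support of $\widehat\psi_2$ we have $\xi=(1+t,\xi')$ with $|\xi'|\lesssim1/\rho$, and so $T+e\lesssim t$. Hence
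\begin{align*}
  \langle\psi_2,(T+e)\psi_2\rangle\lesssim\int t|\widehat b(t)|^2\,\rd t\lesssim1/L.
\end{align*}

Since $\widehat U$ is supported near $\pm(\be_1-\be_d)$, we have $\int U|\psi_1|^2=\int U|\psi_2|^2=0$, and only one of the two exponentials in the cosine contributes to $\langle\psi_2,U\psi_1\rangle$. For each $x'$, identity \eqref{eq:reproduce} applies to $\Phi=\overline b\,\phi(\cdot,x')$. Therefore
\begin{align*}
  \langle\psi_2,U\psi_1\rangle=\frac1{2\|g_0\|_2}\int\overline{g_0(x')}\,g(x')\,\phi(0,x')\,\rd x'=\frac{\|g_0\|_2}2\gtrsim1.
\end{align*}
The function $\psi=\psi_1+\psi_2$ has the required properties.
\end{proof}

\subsection{Conclusion of the proof}

Let $U_k$ and $\psi_k$ be given by Lemma \ref{lem:block} for $\rho=2^k$, $k\geq k_0$. Let $\epsilon_k=2^{-8k}$ and $L_k=\ln(1/\epsilon_k)$. We normalize $\psi_k$ by $L_k\langle\psi_k,(T+\epsilon_k)\psi_k\rangle=1$. Then $\int U_k|\psi_k|^2\geq3c$ for some $c>0$ depending only on $d$. Put $V=\sum_kU_k(\cdot-y_k)$, with points $y_k$ to be chosen. The series and all its derivatives converge uniformly, so $V$ is smooth and vanishes at infinity.

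Translating a potential by $y$ conjugates $\cv_S[\,\cdot\,]$ by $\tau_y=\e^{-\I y\cdot\xi}$, and $\tau_y\to0$ weakly in $L^2(S)$ as $|y|\to\infty$. For compact $X,Y\geq0$ it follows that
\begin{align*}
  \|X+\tau_yY\tau_y^*\|\leq\max\{\|X\|,\|Y\|\}+\|X^{1/2}\tau_yY^{1/2}\|=\max\{\|X\|,\|Y\|\}+o(1).
\end{align*}
We can thus choose the $y_k$ inductively such that the partial sums of $\sum_k\cv_S[|U_k|(\cdot-y_k)]$ stay bounded, and such that
\begin{align*}
  \int|U_l(x-y_l)||\psi_k(x-y_k)|^2\,\rd x\leq2^{-l}c\qquad\text{for }l\neq k.
\end{align*}
Then $\cv_S[|V|]$ is bounded. Moreover, $\cv_S$ is a norm convergent sum of compact operators, with $\|\cv_S\|\lesssim2^{-k_0/9}$. For large $k_0$ we therefore have $a_S^1<c$.

On the other hand, testing with $\psi_k(\cdot-y_k)$ gives $\mu_1(\epsilon_k)\geq2cL_k$. For $\lambda_k=1/(cL_k)$, \eqref{eq:BS} yields $e_1(\lambda_k)>\epsilon_k$, that is, $\alpha_1(\lambda_k)>c$. \qed

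\section{Further results}

We extend \eqref{eq:twosided} to other Fermi surfaces, show that the class $\cy$ is sharp, and treat the Coulomb potential.

\subsection{Other kinetic energies}

Let $T(\xi)\geq0$ be measurable, with compact zero set $S\neq\emptyset$. Assume that $T=|P|$ in a bounded neighborhood of $S$, where $P$ is real and $C^1$ up to the boundary, with $\nabla P\neq0$. Assume that, outside this neighborhood, $T$ is comparable to $\langle\xi\rangle^{s}$ for some $s>0$. Define $L^2(S)$, $\F_S^*$, $a_S^j$, and $a_+$ using the measure $\rd\sigma=2|\nabla P|^{-1}\rd\omega$ in place of $\rd\omega$.

\begin{theorem}\label{thm:general}
Let $T$ be as above, and let $V$ satisfy \eqref{eq:standing} with $H^{s/2}$ in place of $H^1$. Then \eqref{eq:twosided} holds for $T(-\I\nabla)-\lambda V$. In particular, \eqref{eq:law} holds for all $j$ if $\cv_S[V_+]$ is compact, or if $V\geq0$ and $\cv_S$ is bounded.
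\end{theorem}

This removes the curvature assumption from the corresponding theorem in \cite[Subsection 4.1]{CM}, and the moment condition from \cite{HS10} in the case $T=|P|$.

\begin{proof}
In the proof of \eqref{eq:twosided}, the shape of $S$ entered only through \eqref{eq:local}. Let $\zeta_0\in S$ be a nearest point to $\xi$. Then $\xi-\zeta_0$ is normal to $S$. Within distance $2\delta$ of $\zeta_0$, the surface is a graph over its tangent plane with slope $o(1)$, uniformly in $\zeta_0$. So the first relation in \eqref{eq:local} persists, and the other two become
\begin{align*}
  \rd\sigma=(2+o(1))|\nabla P(\zeta_0)|^{-1}\rd y,\qquad T(\xi)=(1+o(1))|\nabla P(\zeta_0)|\,r.
\end{align*}
The factors $|\nabla P(\zeta_0)|$ cancel in $(T+e)p_\pm$ up to terms that are negligible as before, so Lemma \ref{lem:poisson} holds. The rest of the argument is unchanged, with $H^{s/2}$ in \eqref{eq:high}.
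\end{proof}

\subsection{Sharpness of the class $\cy$}

We return to $T=|\Delta+1|$.

\begin{proposition}\label{prop:sharp}
Let $(b_s)_{s\in\Z^d}$ be a bounded non-negative sequence that is not in $\ell^{\frac{d+1}2,\infty}$. Then there is a permutation $\varsigma$ of $\Z^d$ such that $V=\sum_sb_{\varsigma(s)}\one_{Q_s}$ satisfies $\lambda\ln(1/e_j(\lambda))\to0$ for all $j$.
\end{proposition}

\begin{proof}
We use the Knapp example. There are disjoint finite sets $I_k\subset\Z^d$, whose union has infinite complement, such that $R_k\min_{s\in I_k}b_s\to\infty$, where $R_k=(\#I_k)^{2/(d+1)}$. Choose disjoint tubes of length $CR_k$ and radius $CR_k^{1/2}$, again leaving infinitely many cubes unused. Place the values $b_s$, $s\in I_k$, on cubes in the $k$-th tube. A suitably modulated, normalized indicator function $u_k$ of a cap of radius $cR_k^{-1/2}$ satisfies $|\F_S^*u_k|^2\gtrsim R_k^{-(d-1)/2}$ on that tube. So $q[u_k]\gtrsim R_k\min_{I_k}b_s\to\infty$. Hence $a_+=\infty$, and the claim follows from Theorem \ref{thm:main}(a) and its proof.
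\end{proof}

\subsection{The Coulomb potential}

Let $d=3$ and $V=|x|^{-1}$. Let $-e_{\ell,n}(\lambda)$, $n=0,1,\dots$, be the negative eigenvalues of $H_\lambda$ in the channel of angular momentum $\ell$, in increasing order. Put $h_\ell=\sum_{k=1}^\ell1/k$, with $h_0=0$.

\begin{theorem}\label{thm:coulomb}
We have $e_1(\lambda)=e_{0,0}(\lambda)$. For fixed $\ell,n\geq0$,
\begin{align*}
  e_{\ell,n}(\lambda)=4\exp\Big(-h_\ell-\frac{(n+\frac12)\pi^{3/2}}{\sqrt\lambda}\Big)\big(1+O(\lambda^{1/4})\big)\qquad\text{as }\lambda\to0.
\end{align*}
\end{theorem}

The proof reduces the problem to a one-dimensional one in a logarithmic variable. This idea appears heuristically in the physics of color superconductivity \cite{Son}.

\begin{proof}
By the partial wave expansion of the Coulomb kernel, the Birman--Schwinger operator in channel $\ell$ is unitarily equivalent to $\pi^{-1}$ times the integral operator with kernel
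\begin{align*}
  \mathsf Q_\ell(p,q)=Q_\ell\Big(\frac{p^2+q^2}{2pq}\Big)\qquad\text{in }L^2((0,\infty),\rd m),\quad\rd m(p)=\frac{\rd p}{|p^2-1|+e}.
\end{align*}
Here $Q_\ell$ is the Legendre function of the second kind. We use the classical facts that
\begin{align*}
  0<\mathsf Q_\ell(p,q)\leq\mathsf Q_0(p,q)=\ln\frac{p+q}{|p-q|}
\end{align*}
and that $Q_\ell(z)=P_\ell(z)Q_0(z)-W_{\ell-1}(z)$, with the Legendre polynomial $P_\ell$ and a polynomial satisfying $W_{\ell-1}(1)=h_\ell$. The first gives $e_1=e_{0,0}$. With $c=2\e^{-h_\ell}$, the second gives
\begin{align*}
  \mathsf Q_\ell(1+x,1+y)=\ln\frac c{|x-y|}+O(|x|+|y|),\qquad|x|,|y|<\delta_0:=\min\{c,1/2\}.
\end{align*}
Let $I=(1-\delta_0,1+\delta_0)$. Set $s(p)=\ln(c/|p-1|)$ on $I$, and $s(p)=0$ elsewhere. We claim that
\begin{align*}
  D(p,q)=\mathsf Q_\ell(p,q)-\min\{s(p),s(q)\}
\end{align*}
has Hilbert--Schmidt norm $O(\sqrt L)$. Since $m$ has total mass $O(L)$ and $D$ is symmetric, the following two bounds suffice. First, uniformly in $q$,
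\begin{align*}
  \int_{p\notin I}D(p,q)^2\,\rd m(p)\lesssim_\ell\int_0^\infty\mathsf Q_0(p,q)^2\,\frac{\rd p}p=\text{const}<\infty.
\end{align*}
Second, for $|y|\leq|x|<\delta_0$ we have $D(1+x,1+y)=-\ln|1-y/x|+O(|x|)$. The integral of its square over this range of $x$, with respect to $\rd x/|x|$, is bounded uniformly in $y$.

Since $\min\{s,s'\}=\int_0^\infty\one_{\{t<s\}}\one_{\{t<s'\}}\,\rd t$, the kernel $\min\{s(p),s(q)\}$ has the same nonzero eigenvalues as the kernel $F(\max\{t,t'\})$ in $L^2((0,\infty),\rd t)$, where $F(t)=m(\{s>t\})$. We have $m(\{|p-1|<y\})=\ln(1+2y/e)+O(y)$ for $y\leq1/2$. Hence, with $\Lambda=\ln(2c/e)=L+\ln4-h_\ell$,
\begin{align*}
  F(t)=(\Lambda-t)_++O\big(\e^{-t}+\e^{-|t-\Lambda|}\big).
\end{align*}
The error again contributes $O(\sqrt L)$ in Hilbert--Schmidt norm. Finally, $(\Lambda-\max\{t,t'\})_+$ is the Green function of $-\rd^2/\rd t^2$ on $(0,\Lambda)$, with a Neumann condition at $0$ and a Dirichlet condition at $\Lambda$. Its eigenvalues are $\Lambda^2/(\pi^2(n+\frac12)^2)$.

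So the Birman--Schwinger eigenvalues in channel $\ell$ are $\Lambda^2/(\pi^3(n+\frac12)^2)+O(\sqrt\Lambda)$. By \eqref{eq:BS2} in this channel, $\Lambda=(n+\frac12)\pi^{3/2}\lambda^{-1/2}+O(\lambda^{1/4})$ at $e=e_{\ell,n}(\lambda)$. Since $e=2c\,\e^{-\Lambda}$, this is the claim.
\end{proof}

\end{document}
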